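\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{\bf A Tight Bound on the Number of Minimal $k$-Steiner Trees in Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monma and Suri asked how many different Euclidean minimum spanning trees can be formed by adding one point to a fixed set of $n$ points in $\R^d$. The number can be $\Omega(n^d)$, and in 1994 Aronov, Bern and Eppstein proved an upper bound that exceeds this by a polylogarithmic factor. In this paper we close the gap by showing that the answer is $\Theta(n^d)$ in every fixed dimension. More generally, the answer for any fixed number $k$ of added points is $\Theta(n^{dk})$. If the added points depend affinely on $j$ parameters, then they produce $O(n^j)$ trees, and this is also tight. As an application we reduce the $k$-Steiner tree problem in $\R^d$ to $O(n^{dk})$ fixed topology problems of constant size.

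\medskip
\noindent\textit{Keywords:} minimum spanning tree; $k$-Steiner tree; combinatorial complexity; Helly's theorem
\end{abstract}

\section{Introduction}

A \textit{Euclidean minimum spanning tree} of a finite point set is a shortest tree having exactly those points as its nodes. Suppose that $n$ of the nodes, called \emph{terminals}, are fixed in $\R^d$, and that $k$ further nodes, called \emph{Steiner points}, may be placed anywhere. A tree that occurs as the minimum spanning tree for some placement is called a \emph{minimal $k$-Steiner tree}, and two such trees are the same if they join the same pairs of nodes. Their number measures how sensitive a minimum spanning tree is to the motion of a few of its nodes. They are also the natural candidates in the \emph{$k$-Steiner tree problem}, which asks for a shortest network on the terminals having at most $k$ additional nodes.

For $k=1$ in the plane, the algorithm of Georgakopoulos and Papadimitriou \cite{GP} shows that there are $O(n^2)$ such trees. Monma and Suri \cite{MS} raised the counting problem in $\R^d$ and obtained the bounds $\Omega(n^d)$ and $O(n^{2d})$. Aronov, Bern and Eppstein \cite{ABE} then lowered the upper bound to $O(n^d\log^{2d^2-d}n)$. To the best of our knowledge their bound has not been improved for any $d\geq3$, so that the order of growth has remained undetermined even in three dimensions. We determine it for every fixed $d$ and $k$.

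\begin{theorem}\label{main}
Let $d\geq2$ and $k\geq1$ be fixed. The maximum number of minimal $k$-Steiner trees of a set of $n$ terminals in $\R^d$ is $\Theta(n^{dk})$.
\end{theorem}

In fact the exponent is the number of degrees of freedom. If the $k$-tuple of Steiner points is confined to a $j$-dimensional affine subspace of $(\R^d)^k$, then only $O(n^j)$ trees occur. For example, one point moving in a plane in $\R^d$ produces $O(n^2)$ trees, and a rigid pattern of $k$ points under translation produces $O(n^d)$. The case $j=1$ is that of $k$ points moving with constant velocities, which was studied by Katoh, Tokuyama and Iwano \cite{KTI}.

Two ingredients of our proof are common to the earlier work. The first, due to Yao \cite{Yao}, is to classify edges by a constant number of narrow cones of directions. The second, due to Aronov, Bern and Eppstein \cite{ABE}, is to count trees by counting the intersections among a constant number of families of convex regions. Their families are convex decompositions of space. The difficulty is that the set of positions from which a Steiner point is joined to a given terminal need not be convex, even within one cone, and subdividing it increases the number of regions. We enlarge these sets instead. Our main observation is that, for any one cone of angular diameter less than $30^\circ$, their \emph{convex hulls} are pairwise disjoint. A single convex set for each terminal and each cone therefore suffices. The polyhedra that we use may have many facets, but we count their intersections by Helly's theorem, which does not depend on the number of facets.

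Section \ref{prelim} fixes our notation and our treatment of ties. The disjoint convex sets are constructed in Section \ref{cover}. In Section \ref{count} we prove the upper and lower bounds that make up Theorem \ref{main}. Section \ref{algorithm} applies the construction to the $k$-Steiner tree problem.

\section{Preliminaries}\label{prelim}

Throughout, $d\geq2$ and $k\geq1$ are constants, $\|\cdot\|$ is the Euclidean norm, and $X\subset\R^d$ is a set of $n\geq1$ terminals. A \emph{placement} is a tuple $S=(\bs_1,\ldots,\bs_k)$ of points of $\R^d\setminus X$. Each placement assigns lengths to the edges of the same complete graph, whose $n+k$ nodes are the terminals and the Steiner points numbered $1,\ldots,k$.

Some convention on ties is necessary, since a square grid already has exponentially many minimum spanning trees. We fix an arbitrary linear order on the edges of the complete graph, independent of $S$. For a given placement we write $e\prec f$ if $e$ is shorter than $f$, or if they have equal length and $e$ comes first in the fixed order. Let $T(S)$ be the minimum spanning tree that Kruskal's algorithm produces under $\prec$. We use two standard facts: the last edge of any cycle is not in $T(S)$ (the \emph{cycle property}), and the first edge across any cut is in $T(S)$ (the \emph{cut property}).

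\medskip
\noindent\textbf{Definition.} A \emph{minimal $k$-Steiner tree} of $X$ is a labelled tree that is equal to $T(S)$ for some placement $S$.
\medskip

Whatever order is fixed, this includes every tree that is the unique minimum spanning tree for some placement. We make no general position assumption.

Let $F(S)$ be the set of edges of $T(S)$ that are incident with a Steiner point. The following familiar observation shows that it is enough to count these sets.

\begin{lemma}\label{determine}
If $F(S)=F(S')$ then $T(S)=T(S')$.
\end{lemma}
\begin{proof}
Suppose that the two trees differ. Every edge of their symmetric difference joins two terminals, and both placements order such edges in the same way. Let $e$ be the first edge of the symmetric difference, and assume that it belongs to $T(S)$. The cycle formed by adding $e$ to $T(S')$ contains an edge $f$ that is not in $T(S)$, and $e\prec f$ by the choice of $e$. The last edge of this cycle is therefore an edge of $T(S')$, contradicting the cycle property.
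\end{proof}

By a \emph{cone} we mean a nonempty set of nonzero vectors that is closed under multiplication by positive scalars. A cone is \emph{narrow} if the angle between any two of its vectors is less than $30^\circ$.

\begin{lemma}\label{cones}
There is a family $\mathcal{C}$ of $N\leq9^d$ narrow cones whose union is $\R^d\setminus\{\mathbf{0}\}$.
\end{lemma}
\begin{proof}
Choose a maximal set of unit vectors with pairwise distances greater than $1/4$. The balls of radius $1/8$ around them are disjoint and lie in a ball of radius $9/8$, so there are at most $9^d$ of them. For each chosen vector, take the cone generated by the unit vectors within distance $1/4$ of it. By maximality these cones cover all directions. Two unit vectors in the same cone are at distance at most $1/2$, so they make an angle of at most $2\arcsin(1/4)<30^\circ$.
\end{proof}

\section{Covering the Adjacency Regions by Disjoint Convex Sets}\label{cover}

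In this section we consider one Steiner point, with index $i$. For distinct terminals $\bu$ and $\bv$, let $H_i(\bv,\bu)$ be the set of all $\bs\in\R^d$ such that $(\bs_i,\bv)\prec(\bs_i,\bu)$ when $\bs_i=\bs$. This is the half-space containing $\bv$ that is bounded by the perpendicular bisector of $\bu$ and $\bv$. It is open or closed according to the fixed order, and its complement is $H_i(\bu,\bv)$.

The \emph{adjacency region} $U_i(\bv)$ is the set of positions $\bs_i$, taken over all placements $S$ for which $(\bs_i,\bv)$ is an edge of $T(S)$. We need only the cycle property for triangles, which is the condition underlying Toussaint's relative neighbourhood graph \cite{Tou}.

\begin{lemma}\label{triangle}
Let $\bu$ and $\bv$ be distinct terminals and let $\bs\in U_i(\bv)$. Then:
\begin{enumerate}
\item[(a)] $\langle\bs-\bu,\bu-\bv\rangle\leq0$;
\item[(b)] if the angle between $\bs-\bv$ and $\bu-\bv$ exceeds $60^\circ$, then $\bs\in H_i(\bv,\bu)$.
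\end{enumerate}
\end{lemma}
\begin{proof}
Write $\ba=\bs-\bv$ and $\bw=\bu-\bv$. The edge $(\bs,\bv)$ is not the last edge of the triangle $\bs\bu\bv$. Hence
\begin{equation}\label{alt}
\bs\in H_i(\bv,\bu)\qquad\mbox{or}\qquad\|\ba\|\leq\|\bw\|.
\end{equation}
The first alternative gives $\|\ba\|\leq\|\ba-\bw\|$, that is, $\langle\ba,\bw\rangle\leq\|\bw\|^2/2$. The second gives $\langle\ba,\bw\rangle\leq\|\bw\|^2$. In both cases $\langle\ba-\bw,\bw\rangle\leq0$, which is (a).

For (b) we may assume that the second alternative of (\ref{alt}) holds. The hypothesis on the angle then gives
$$2\langle\ba,\bw\rangle<\|\ba\|\,\|\bw\|\leq\|\bw\|^2.$$
Thus $\|\ba\|<\|\ba-\bw\|$, so $\bs$ is strictly closer to $\bv$ than to $\bu$.
\end{proof}

Lemma \ref{triangle} offers two hyperplanes for separating the regions of $\bu$ and $\bv$, both perpendicular to the segment $\bu\bv$. One passes through an endpoint of the segment and the other through its midpoint. We show that, within a narrow cone, one of these choices always succeeds.

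Fix $C\in\mathcal{C}$. We say that $\bu$ is \emph{ahead of} $\bv$ if $\langle\bc,\bu-\bv\rangle>0$ for every $\bc\in C$. Two terminals cannot each be ahead of the other. Define the half-space
$$G_{i,C}(\bv,\bu)=\left\{\begin{array}{ll}
\{\bs:\langle\bs-\bu,\bu-\bv\rangle\leq0\} & \mbox{if $\bu$ is ahead of $\bv$,}\\[2pt]
\{\bs:\langle\bs-\bv,\bv-\bu\rangle>0\} & \mbox{if $\bv$ is ahead of $\bu$,}\\[2pt]
H_i(\bv,\bu) & \mbox{otherwise,}
\end{array}\right.$$
and let
$$K_{i,C}(\bv)=\bigcap_{\bu\in X\setminus\{\bv\}}G_{i,C}(\bv,\bu).$$

\begin{proposition}\label{disjoint}
For each $i$ and $C$, the sets $K_{i,C}(\bv)$ with $\bv\in X$ are convex and pairwise disjoint, and
$$U_i(\bv)\cap(\bv+C)\subseteq K_{i,C}(\bv).$$
\end{proposition}
\begin{proof}
Each set is an intersection of half-spaces and is therefore convex. In all three cases of the definition, $G_{i,C}(\bu,\bv)$ is the complement of $G_{i,C}(\bv,\bu)$. This proves disjointness.

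Now let $\bs\in U_i(\bv)$ with $\bs-\bv\in C$, and let $\bu$ be any other terminal. We must show that $\bs\in G_{i,C}(\bv,\bu)$. If $\bu$ is ahead of $\bv$, this is Lemma \ref{triangle}(a). If $\bv$ is ahead of $\bu$, it follows by taking $\bc=\bs-\bv$ in the definition of being ahead. In the remaining case $\bu$ is not ahead of $\bv$, so some $\bc\in C$ makes an angle of at least $90^\circ$ with $\bu-\bv$. The angle between $\bc$ and $\bs-\bv$ is less than $30^\circ$. By the triangle inequality for angles, the angle between $\bs-\bv$ and $\bu-\bv$ exceeds $60^\circ$, and Lemma \ref{triangle}(b) gives $\bs\in H_i(\bv,\bu)$.
\end{proof}

\section{The Number of Minimal $k$-Steiner Trees}\label{count}

A nonempty subfamily of an indexed family of sets is \emph{intersecting} if all of its members have a point in common. The bound in the next lemma is a weak form of the upper bound theorem for convex sets of Kalai \cite{Kal} and Eckhoff \cite{Eck}. We include a proof because the points that it produces are needed in Section \ref{algorithm}. The argument is the standard one for the fractional Helly theorem of Katchalski and Liu \cite{KL}; see \cite[Section 8.1]{Mat}.

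\begin{lemma}\label{helly}
Let $\mathcal{K}$ be an indexed family of $m$ convex sets in $\R^j$, where $j\geq1$, and suppose that no point lies in more than $p$ of them.
\begin{enumerate}
\item[(a)] If the sets are compact, then every intersecting subfamily has a nonempty subfamily of size at most $j$ with the same lexicographically smallest common point.
\item[(b)] Whether or not the sets are compact, the number of intersecting subfamilies is at most $2^p\sum_{h=1}^{j}\binom{m}{h}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $\bz$ be the lexicographically smallest common point of the subfamily $\mathcal{F}$. The set $L$ of points that are lexicographically smaller than $\bz$ is nonempty and convex, and $\mathcal{F}\cup\{L\}$ has no common point. By Helly's theorem, at most $j+1$ of these sets already have no common point. Since $\mathcal{F}$ is intersecting, $L$ is one of them. The others form the required subfamily, because their intersection contains $\bz$ and avoids $L$.

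For (b), choose one common point for each intersecting subfamily, and replace every set by the convex hull of the chosen points that it contains. The sets become compact and do not grow, and the same subfamilies intersect. By (a), at most $\sum_{h=1}^{j}\binom{m}{h}$ points occur as lexicographically smallest common points. Each of them lies in at most $p$ sets, and so is a common point of at most $2^p$ subfamilies.
\end{proof}

We can now prove the upper bound in its general form.

\begin{theorem}\label{upper}
Let $\Lambda$ be an affine subspace of $(\R^d)^k$ of dimension $j\geq1$. As $S$ ranges over the placements in $\Lambda$, the number of distinct trees $T(S)$ is at most
$$2^{\binom{k}{2}+kN}\sum_{h=1}^{j}\binom{kNn}{h}=O(n^j).$$
\end{theorem}
\begin{proof}
For $1\leq i\leq k$, $C\in\mathcal{C}$ and $\bv\in X$, let
$$Q(i,C,\bv)=\{(\bs_1,\ldots,\bs_k)\in\Lambda:\ \bs_i\in K_{i,C}(\bv)\}.$$
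These are $kNn$ convex subsets of $\Lambda$. By Proposition \ref{disjoint}, a point of $\Lambda$ lies in at most one of them for each pair $(i,C)$, and hence in at most $kN$ of them altogether.

Let $S\in\Lambda$ be a placement. For every edge $(\bs_i,\bv)$ of $T(S)$ that joins a Steiner point to a terminal, choose a cone $C\in\mathcal{C}$ containing $\bs_i-\bv$, and select the set $Q(i,C,\bv)$. At least one set is selected, since $T(S)$ is connected. By Proposition \ref{disjoint} every selected set contains $S$. The selected sets therefore form an intersecting subfamily, and its indices determine all the edges of $T(S)$ between Steiner points and terminals.

Lemma \ref{helly}(b), with $m=kNn$ and $p=kN$, bounds the number of possibilities for these edges. There are at most $2^{\binom{k}{2}}$ possibilities for the edges joining two Steiner points. Together the two choices determine $F(S)$, and by Lemma \ref{determine} they determine $T(S)$.
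\end{proof}

For one freely moving Steiner point the matching lower bound is that of Monma and Suri \cite{MS}. We give a direct construction that covers all values of $k$ and $j$.

\begin{proposition}\label{lower}
Let $n\geq dk$ and $1\leq j\leq dk$. There exist a set of $n$ terminals in $\R^d$ and a $j$-dimensional affine subspace of $(\R^d)^k$ whose placements produce at least $\lfloor n/(dk)\rfloor^j$ distinct trees.
\end{proposition}
\begin{proof}
Let $q=\lfloor n/(dk)\rfloor$ and $\varepsilon=1/(100dq)$. Let $\be_1,\ldots,\be_d$ be the standard basis, with $\be_{d+1}=\be_1$, and put $\bo_i=10i\,\be_1$. For $1\leq i\leq k$ and $1\leq a\leq d$, let $X_{i,a}$ consist of the $q$ terminals
$$\bx_{i,a}(t)=\bo_i+\be_a+t\varepsilon\,\be_{a+1},\qquad t=0,\ldots,q-1.$$
Place any remaining terminals at $-\be_1,-2\be_1,\ldots$. For any choice of numbers $t_{i,a}\in\{0,\ldots,q-1\}$, consider the placement
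$$\bs_i=\bo_i+\varepsilon\sum_{a=1}^{d}t_{i,a}\,\be_{a+1},\qquad i=1,\ldots,k.$$

The point $\bs_i$ is within $0.01$ of $\bo_i$, and every point of $X_{i,a}$ is within $0.01$ of $\bo_i+\be_a$. Every edge from $X_{i,a}$ to $\bs_i$ therefore has length at most $1.02$, whereas every other edge leaving $X_{i,a}$ has length at least $\sqrt2-0.02$. Moreover, $\|\bs_i-\bx_{i,a}(t)\|^2$ is the sum of $\varepsilon^2(t-t_{i,a})^2$ and a term independent of $t$. It follows that $(\bs_i,\bx_{i,a}(t_{i,a}))$ is the unique shortest edge leaving $X_{i,a}$. By the cut property it belongs to $T(S)$.

Any other edge $(\bs_i,\bx_{i,a}(t))$ is the unique longest side of the triangle that it forms with $\bx_{i,a}(t_{i,a})$, so it does not belong to $T(S)$. Hence $T(S)$ determines all the numbers $t_{i,a}$. Varying $j$ of these numbers and setting the others to zero gives $q^j$ distinct trees from placements in a $j$-dimensional affine subspace.
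\end{proof}

Theorem \ref{main} is the case $j=dk$ of Theorem \ref{upper} and Proposition \ref{lower}.

\section{An Algorithm for the $k$-Steiner Tree Problem}\label{algorithm}

Brazil, Ras, Swanepoel and Thomas \cite{BRST}, extending \cite{GP}, solve the planar $k$-Steiner tree problem in $O(n^{2k})$ time. They list the possible neighbours of the Steiner points, optimise the positions for each resulting forest, and evaluate the cheapest completion of that forest in constant time. Proposition \ref{disjoint} allows their scheme to be carried out in $\R^d$.

We work on a real RAM with square roots. As in \cite{BRST}, we count as one step the solution of a \emph{fixed topology problem} of constant size: given a forest on a constant number of terminals and Steiner points, position the Steiner points so as to minimise its length. We choose the fixed order so that ties between edges from a Steiner point to two terminals are resolved by a numbering of the terminals. The sets of Section \ref{cover} then do not depend on $i$, and we omit that index.

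\begin{lemma}\label{list}
In $O(n^{d+1})$ time one can compute a list $\mathcal{L}$ of $O(n^d)$ subsets of $X$, each of size at most $N$, with the following property. For every placement $S$ and every $i$, the terminals adjacent to $\bs_i$ in $T(S)$ all lie in one member of $\mathcal{L}$.
\end{lemma}
\begin{proof}
Form a compact set $K_C^\delta(\bv)\subseteq K_C(\bv)$ by replacing each strict defining inequality $\langle\ba,\bs\rangle<b$ by $\langle\ba,\bs\rangle\leq b-\delta$ and intersecting with $[-1/\delta,1/\delta]^d$. For all sufficiently small $\delta>0$ this does not change which subfamilies intersect. We treat $\delta$ symbolically as a positive infinitesimal.

For every nonempty subfamily of at most $d$ of these $Nn$ sets, compute the lexicographically smallest common point $\bz$, if there is one. This takes $O(n)$ time by linear programming in fixed dimension \cite{Meg}. Then, for each $C\in\mathcal{C}$, scan the terminals while keeping one candidate $\bv$, initially the first terminal. Replace $\bv$ by the next terminal $\bu$ exactly when $\bz\in G_C(\bu,\bv)$. If $\bz$ lies in some $K_C(\bx)$, then $\bx$ wins every comparison in which it takes part, so it is the final candidate. Add the set of final candidates, one for each cone, to $\mathcal{L}$. There are $O(n^d)$ subfamilies, and each requires $O(n)$ time.

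Now take a placement $S$. For each terminal $\bv$ adjacent to $\bs_i$, choose a cone $C$ containing $\bs_i-\bv$. The corresponding sets $K_C(\bv)$ all contain $\bs_i$, so the sets $K_C^\delta(\bv)$ also have a common point. By Lemma \ref{helly}(a), their lexicographically smallest common point is one of the points $\bz$ examined above. The member of $\mathcal{L}$ computed from $\bz$ contains every such $\bv$.
\end{proof}

Let $M$ be a minimum spanning tree on $X$, and let $\|M\|$ be its length. For terminals $\bu$ and $\bv$, let $\ell(\bu,\bv)$ be the largest edge length on the path between them in $M$. Call a forest $F$ \emph{admissible} if each of its edges is incident with a Steiner point and each of its components contains a terminal. A \emph{completion} of $F$ is a set of edges between terminals that extends $F$ to a tree containing all of $X$.

For a nonempty admissible forest $F$ with terminal set $A$, let $\mu(A)$ be the minimum weight of a spanning tree on $A$ under the weights $\ell$. Define $\mu_F(A)$ in the same way, but with weight zero on pairs that lie in the same component of $F$. The next lemma is a version of the constant time update of \cite{BRST}. Formulae of this kind, and their proof by counting components at each threshold, also appear in \cite{BKMO}.

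\begin{lemma}\label{update}
A shortest completion of $F$ has length $\|M\|-\mu(A)+\mu_F(A)$.
\end{lemma}
\begin{proof}
For $t\geq0$, let $\Gamma_t$ be the graph on $X$ formed by the edges of length at most $t$. Two terminals lie in the same component of $\Gamma_t$ if and only if their $\ell$-value is at most $t$. Suppose that $\Gamma_t$ has $c(t)$ components, of which $c_A(t)$ meet $A$, and that adding $F$ merges the latter into $c_F(t)$ components. Then $\Gamma_t\cup F$ has $c(t)-c_A(t)+c_F(t)$ components. By Kruskal's algorithm, a shortest completion has length
$$\int_0^\infty\big(c(t)-c_A(t)+c_F(t)-1\big)\,dt.$$
For the same reason, the integrals of $c-1$, $c_A-1$ and $c_F-1$ are $\|M\|$, $\mu(A)$ and $\mu_F(A)$ respectively.
\end{proof}

The complete procedure is given in Table \ref{alg}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|p{8.6cm}|l|}
\hline
\multicolumn{3}{|l|}{\textbf{Input:} A set $X$ of $n$ terminals in $\R^d$.}\\
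\multicolumn{3}{|l|}{\textbf{Output:} A shortest tree containing $X$ with at most $k$ Steiner points.}\\
\hline
\textbf{Step} & \textbf{Description} & \textbf{Time}\\
\hline
1 & Compute $M$ and the table of all values $\ell(\bu,\bv)$. & $O(n^2)$\\
2 & Compute the list $\mathcal{L}$ of Lemma \ref{list}. & $O(n^{d+1})$\\
3 & For $1\leq k'\leq k$ and $L_1,\ldots,L_{k'}\in\mathcal{L}$, generate every admissible forest with $k'$ Steiner points and no isolated nodes in which the terminal neighbours of the $i$-th Steiner point lie in $L_i$. & $O(n^{dk})$\\
4 & For each forest, solve the fixed topology problem and add the completion length of Lemma \ref{update}. & $O(n^{dk})$\\
5 & Complete a forest with the smallest total. Return the shorter of the resulting tree and $M$. & $O(n^2)$\\
\hline
\end{tabular}
\end{center}
\caption{The $k$-Steiner tree algorithm in $\R^d$}\label{alg}
\end{table}

\begin{theorem}
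The algorithm of Table \ref{alg} solves the Euclidean $k$-Steiner tree problem in $\R^d$ using $O(n^{dk})$ fixed topology problems of constant size and $O(n^{dk}+n^{d+1})$ further time.
\end{theorem}
\begin{proof}
Every total computed in Step 4 is the length of a feasible tree. Conversely, take an optimal solution with as few Steiner points as possible. If it has none, then $M$ is optimal. Otherwise no Steiner point coincides with a terminal, so the Steiner points form a placement $S$ of $k'\leq k$ points, and $T(S)$ is optimal. By Lemma \ref{list}, the forest with edge set $F(S)$ is generated in Step 3. Its total is at most the length of $T(S)$, so the output is optimal.

Step 3 considers $O(n^{dk})$ tuples. Each gives a constant number of forests, with at most $k(N+1)$ nodes apiece. After Step 1, the formula of Lemma \ref{update} can be evaluated for such a forest in constant time. The stated bounds follow.
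\end{proof}

The exponent cannot be made independent of $k$ in the bit model unless $\mathrm{FPT}=\mathrm{W}[1]$, since Bhore, Kisfaludi-Bak, Marx and Odak \cite{BKMO} have shown that the problem is $\mathrm{W}[1]$-hard already in the plane.

\section{Conclusion}

We have shown that $k$ free points added to $n$ fixed points in $\R^d$ produce $\Theta(n^{dk})$ minimum spanning trees in the worst case. For $k=1$ this answers the question of Monma and Suri and removes the polylogarithmic factor from the bound of Aronov, Bern and Eppstein. The reason is that, within a narrow cone of directions, the adjacency regions of any two terminals are separated by a hyperplane.

Two questions remain. Our list of candidate neighbourhoods has size $O(n^d)$ but takes $O(n^{d+1})$ time to construct, and a construction in $O(n^d)$ time would give the same bound for the $1$-Steiner tree problem. Also, Proposition \ref{disjoint} uses the fact that Euclidean bisectors are hyperplanes. It would be interesting to know for which other norms the bound $O(n^d)$ holds.

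\end{document}
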